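\documentclass[twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\usepackage{amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\def\Ka{K\"{a}hler}
\def\nK{non-K\"{a}hler}

\begin{document}

\title{From $SU(3)$ Holonomy to Torsion in Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We connect simply connected Calabi-Yau 3-folds to smooth \nK\ 3-folds by exactly marginal deformations of the heterotic worldsheet theory. The standard embeddings on all 35 families of $\IZ_2\times\IZ_2$ toroidal orbifolds, and on their Calabi-Yau resolutions, lie on one connected moduli space, which also contains torsional vacua on free quotients of Fu-Yau manifolds. The Euler number and the fundamental group change along the way, while the conformal field theory stays non-singular.
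\end{abstract}

\maketitle

\section{Introduction}

Can a string travel from a Calabi-Yau 3-fold of holonomy $SU(3)$ to a manifold with no \Ka\ metric without leaving perturbation theory? Reid proposed that \Ka\ and \nK\ 3-folds with trivial canonical class belong to a single web \cite{Reid}. The links in that web are singular geometries, and the type II string needs massless branes to cross even those which join one Calabi-Yau to another \cite{Conifold}. The heterotic string has a gauge bundle to deform, and so has more room to avoid singularities.

Adams \cite{Adams}, extending an idea of Distler and Kachru \cite{DistlerKachru}, found $(0,2)$ linear models for $K3\times T^2$ and for a Fu-Yau manifold\footnote{These are principal $T^2$ bundles over $K3$ carrying $H$-flux \cite{FuYau}. Their quotients were constructed in \cite{BTY} and given linear models in \cite{IP}.} which share a small-radius phase. He left three problems open. His identification mixes worldsheet supermultiplets, and so did not appear to survive in the full string theory. His Calabi-Yau is a product, with reducible holonomy. And he had no example of a \nK\ manifold connected to two different Calabi-Yaus.

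The first problem is now well understood. Arguments from M-theory \cite{Mtheory} and from Narain T-duality \cite{EM} relate Fu-Yau vacua to $K3\times T^2$ within the heterotic string. The strongest result we know is that of Isra\"el, Melnikov, Minasian and Proto \cite{IMMP}, who give evidence that every such vacuum with eight supercharges and smooth base has a locus T-dual to $K3\times T^2$. They also dualize free $\IZ_2$ quotients to the Enriques Calabi-Yau $(K3\times T^2)/\IZ_2$ with a suitable gauge bundle. A flux vacuum has since been followed in a linear model to an orbifold of a Gepner model and a circle \cite{IMP}. In these dualities the \Ka\ manifold is always covered by $K3\times T^2$.

Here we solve the other two problems for a large class of 3-folds. Let $Z=S/\sigma$ be an Enriques surface, with $S$ its $K3$ cover. Let $N_1,N_2$ be real 2-plane bundles on $Z$ whose orientations are reversed around the non-contractible loop. Suppose that their Euler classes $\omega_1,\omega_2\in H^2(S,\IZ)$ are linearly independent and of type $(1,1)$, with
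\be\label{tadpole}
\omega_1^2+\omega_2^2=-24 .
\ee
Let $Y\to Z$ be the $T^2$ bundle formed from the unit circles of $N_1$ and $N_2$. We will see that such $Y$ exist, and that they are smooth complex 3-folds with trivial canonical bundle which admit no \Ka\ structure. Our result is the following.

\medskip
\noindent{\em One connected moduli space of non-singular $(0,2)$ superconformal theories, each a supersymmetric vacuum of the $E_8\times E_8$ string, contains
\begin{itemize}
\item[(i)] the standard embedding on every orbifold of $T^6$ with point group $\IZ_2\times\IZ_2\subset SU(3)$, with or without discrete torsion;
\item[(ii)] the standard embedding on every projective crepant resolution of these orbifolds;
\item[(iii)] a torsional vacuum with flat gauge bundle on every $Y$.
\end{itemize}}

There are 35 families of orbifolds in (i) \cite{DW}. Their resolutions include simply connected Calabi-Yaus, whose holonomy is all of $SU(3)$, with $(h^{1,1},h^{2,1})=(51,3)$, $(31,7)$, $(21,9)$, $(19,19)$ and $(12,6)$. To our knowledge these are the first manifolds of holonomy $SU(3)$ to be joined to a smooth \nK\ vacuum through non-singular worldsheet theories.

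We work at string tree level. Besides free field theory and the theorems on bundles quoted below, we use three standard facts about sigma models, at the usual level of rigor of the subject.
(a) A $(2,2)$ orbifold without discrete torsion is joined to its projective crepant resolutions by non-singular $(2,2)$ theories \cite{Phases}.
(b) A large smooth $K3$ with a smooth anti-self-dual connection of instanton number 24 defines a $(0,4)$ superconformal theory, depending continuously on these data \cite{HP,MMT}.
(c) The Fu-Yau sigma model is a Narain theory fibred over $K3$ by its left-moving currents \cite{MMT,IMMP}.

We first connect all the orbifolds to the Enriques Calabi-Yau using only free fields. We then deform the tangent bundle of that manifold until T-duality can convert all of its instantons into torsion.

\section{Laundering Shifts Through $E_8$}

Let $G=\{1,g_1,g_2,g_3\}\subset SU(3)$, where $g_i$ fixes $z_i$ and reverses the other two coordinates. Here are three actions of $G$ on $(T^2)^3$, all with $g_3=(-z_1,-z_2,z_3)$, and the Hodge numbers of their resolutions \cite{DW}:
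\be\label{three}
\begin{array}{l|c}
\qquad\qquad g_1 & (h^{1,1},h^{2,1})\\ \hline
(z_1,\,-z_2,\,-z_3) & (51,3)\\
(z_1+\frac12,\,-z_2,\,-z_3) & (19,19)\\
(z_1+\frac12,\,-z_2+\frac12,\,-z_3) & (11,11)
\end{array}
\ee
The first two resolutions are simply connected, and the third is the Enriques Calabi-Yau. The three actions differ only by half-shifts.

For a single $\IZ_2$, preserving eight supercharges, Cheng, Melnikov and Minasian showed that such a shift can be removed by Wilson lines and T-duality \cite{CMM}. We need to do this in the presence of further group elements which reflect the shifted circle. Wilson lines survive a reflection if it also inverts them in the gauge group \cite{Wilson}, so we need a supply of suitably inverted tori in $E_8$.\footnote{Passing between branches by changing the Cartan subalgebra at a point of enhanced symmetry is also the mechanism behind the transitions among non-supersymmetric $T^3/\IZ_2$ models in \cite{Acharya}.}

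It costs nothing to treat the general orbifold. Let $\Lambda$ be the translation lattice of a space group with point group $G$, and $\Lambda_i$ its intersection with the $z_i$ plane. Since $1+g_i$ is twice the projection to that plane, $\Lambda\subset\frac12\bigoplus_i\Lambda_i$. Choose the origin so that $g_1$ and $g_2$ lift to $(z_1+t_1,-z_2,-z_3)$ and $(-z_1,z_2+t_2,-z_3+t_3)$. Squaring these two maps and their product gives $2t_i\in\Lambda_i$. The orbifold is therefore the quotient of $\prod_i\IC/\Lambda_i$ by a group $A\cong\IZ_2^n$, acting faithfully as
\be\label{action}
a:\ x_b\mapsto(-1)^{\chi_i(a)}x_b+\tfrac12m_b(a).
\ee
Here $x_b\sim x_b+1$, with $b=2i-1,2i$, are coordinates on the $i$th torus, and $\chi_i$ and $m_b$ are linear forms $A\to\IZ_2$. We write $\bar a$ for the image of $a$ in $G$. Using untwisted moduli, we make the torus a product of six circles with no $B$-field.

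In the standard embedding $a$ acts on the first $E_8$ current algebra by $\bar a\in SU(3)\subset G_2\subset E_8$. The second $E_8$ is a spectator throughout. Let $k\in G_2$ act on ${\bf 7}=\IC^3\oplus\IR$ by complex conjugation on $\IC^3$ and by $-1$ on $\IR$. Then $D=G\times\langle k\rangle\cong\IZ_2^3$ is the group of automorphisms of the octonions which act on the basis units by signs. Its normalizer in $G_2$ acts on it as $GL(3,\IZ_2)$, the symmetry group of the Fano plane \cite{Griess}.

Now $G$ is the 2-torsion subgroup of the diagonal torus of $SU(3)$, and the rest of $D$ inverts that torus. Conjugating by the normalizer, we find for each $i$ a torus $T_i\subset G_2$ whose 2-torsion is $\langle g_i,k\rangle$ and which is inverted by the rest of $D$. Its lattice is a root sublattice $A_2\subset E_8$, and
\be
g_i=e^{i\pi\alpha},\qquad k=e^{i\pi\kappa},\qquad \alpha\cdot\kappa=-1
\ee
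for two roots $\alpha,\kappa$ of this $A_2$.

At intermediate stages we allow slightly more general actions of $A$. The element $a$ may also shift the T-dual coordinate of the $b$th circle by $\frac12w_b(a)$, and may act on $E_8$ by $\bar a\,k^{\gamma(a)}$, for linear forms $w_b$ and $\gamma$. Its action on the right-moving fermions is always that of $\bar a\in SU(3)$, so spacetime supersymmetry is preserved. We call the action {\em geometric} if all the $w_b$ and $\gamma$ vanish.

We will deform the parent theory, before orbifolding, keeping its $A$ symmetry. The anomaly of a finite group is constant in such a family, so an orbifold at one end continues along the whole path. The possible orbifolds differ by discrete torsion in $H^2(A,U(1))$. We treat all of them at once, so we never need to know which one we have reached.

Fix a circle $b$ in the $i$th torus. Let $A_0=\ker\chi_i$, and pick $a_*\notin A_0$. The centralizer of $T_i$ has Lie algebra $\mathfrak u(1)^2\oplus\mathfrak e_6$, and the involution $a_*$ preserves some Cartan subalgebra of $\mathfrak e_6$. Using the resulting Cartan subalgebra of $\mathfrak e_8$, write the circle and the current algebra together as a Narain theory \cite{Narain} with vertex operators $\Phi_p$, $p\in\Gamma=U\oplus E_8$. Here $U$ has a null basis $e,f$ with $e\cdot f=1$, and right-moving directions have negative norm. An element $a\in A_0$ multiplies $\Phi_p$ by $(-1)^{s(a)\cdot p}$, where
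\be\label{shift}
s=m_b\,e+w_b\,f+\eta\,\alpha+\gamma\,\kappa ,
\ee
and $\eta=\chi_j$ for either $j\neq i$. Thus $s(a)$ lies in $M=U\oplus A_2$. The element $a_*$ sends $\Phi_p$ to a phase times $\Phi_{\theta p}$, where $\theta$ is an involution of $\Gamma$ equal to $-1$ on $M$.

The Narain modulus is the right-moving line $\Pi\subset\Gamma\otimes\IR$, which starts at some $\Pi_0\subset U\otimes\IR$. The same formulae define an action of $A$ for every negative line $\Pi\subset M\otimes\IR$, since $\theta$ preserves any such line. These lines form a hyperbolic 3-space, parametrized by the radius and two Wilson lines.

Take $\delta\in M$ with $\delta^2=2$, and let $R_\delta$ be the reflection in $\delta$. Move $\Pi$ from $\Pi_0$ to $R_\delta\Pi_0$, and then use the T-duality $R_\delta$ to identify the endpoint with the theory we started from. The parent has come back to itself, but $A_0$ now acts with
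\be\label{reflect}
s\mapsto s+(s\cdot\delta)\,\delta \pmod{2M}.
\ee

We must also follow $a_*$, including its phases. It returns as another lift $a_*'$ of $\theta$, because $R_\delta$ commutes with $\theta$. Two lifts differ by a character $t:\Gamma\to U(1)$. If $\theta p=p$ then $p\perp M$, so both $a_*$ and the duality act on $\Phi_p$ by scalars, and $t(p)=1$. Hence $t(p)=u(p-\theta p)$ for a character $u$ of $(1-\theta)\Gamma$, which extends to $\Gamma$ because $U(1)$ is divisible. Conjugation by the symmetry $\Phi_p\mapsto u(p)\Phi_p$, or by its inverse, turns $a_*'$ back into $a_*$ and does not affect $A_0$.

The same argument lets us multiply $a_*$ by $(-1)^{v\cdot p}$ for any $v\in M$. So once we know the new $m_b,w_b,\gamma$ on $A_0$, we may extend them linearly to $A$ as we please.

Applying (\ref{reflect}) to (\ref{shift}) for $R_{e+f}$, for $R_\kappa R_{e+\kappa}$ and for $R_\alpha R_{e+\alpha}$ gives three moves on $(m_b,w_b,\gamma)$:
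\begin{align}
\mT_b:\ (m,w,\gamma)&\mapsto(w,\,m,\,\gamma),\nonumber\\
\mP_b:\ (m,w,\gamma)&\mapsto(m+w+\eta,\,w,\,\gamma+w),\\
\mQ_b:\ (m,0,\gamma)&\mapsto(m+\gamma,\,0,\,\gamma).\nonumber
\end{align}
We use $\mQ_b$ only when $w_b=0$, since it adds $w_b$ to the coefficient of $\alpha$. Each move is a continuous path of free field theories which leaves the other five circles alone.

On a geometric action, $\mP_b$ simply adds $\chi_j$ to $m_b$, for either $j\neq i$. In particular $\mP_1$ takes the first line of (\ref{three}) to the second, and $\mP_3$ takes the second to the third.

To reach the remaining orbifolds, we copy a shift from one circle into the gauge group, copy it from there to another circle, and then erase the copy in the gauge group. For any two circles $d\neq b$, starting from a geometric action, the sequence is
$$
\begin{array}{c|cc|c|c}
 & m_d & w_d & \gamma & m_b\\ \hline
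\text{start} & \mu & 0 & 0 & \nu\\
\mT_d & 0 & \mu & 0 & \nu\\
\mP_d & \mu+\eta & \mu & \mu & \nu\\
\mQ_b & \mu+\eta & \mu & \mu & \nu+\mu\\
\mP_d & 0 & \mu & 0 & \nu+\mu\\
\mT_d & \mu & 0 & 0 & \nu+\mu
\end{array}
$$
where $\eta$ is the form belonging to circle $d$. The result is again geometric and faithful, with
\be\label{row}
m_b\mapsto m_b+m_d .
\ee
The two circles need not lie in the same torus.

We can now induct on the order of $A$. If $A\neq G$, choose $h\neq1$ with $\bar h=1$. By faithfulness $m_d(h)=1$ for some $d$, and by (\ref{row}) we can arrange that $m_b(h)=0$ for all $b\neq d$. Then $A=\langle h\rangle\times A'$ with $A'=\ker m_d$, and orbifolding by $h$ just halves the $d$th circle. The choices of discrete torsion decompose as
$$
H^2(A,U(1))=H^2(A',U(1))\times\Hom(A',\IZ_2).
$$
An element $\epsilon$ of the last factor makes $a\in A'$ act with an extra sign $(-1)^{\epsilon(a)}$ on the $h$-twisted states, which are the states of odd winding on the halved circle. In other words, the new circle has $m_d=0$ and $w_d=\epsilon$. After $\mT_d$ we have an orbifold by a faithful geometric action of the smaller group $A'$, with some discrete torsion.

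Eventually $A=G$. The two forms $\chi_j$, $j\neq i$, span all linear forms on $G$, so the moves $\mP_b$ set the $m_b$ to any values we like. We choose $m_1=m_3=\chi_3$ and the rest zero, which is the last line of (\ref{three}).

At this point the unknown discrete torsion drops out. The space group acts on the real line covering the first circle by $x_1\mapsto\pm x_1+n/2$, that is, through $\IZ_2*\IZ_2$. Since $G$ acts faithfully on that circle, the projection of the space group to $G$ factors through this action. But $H^2(\IZ_2*\IZ_2,U(1))=0$. The discrete torsion class therefore pulls back trivially to the space group, and assigns the phase 1 to every worldsheet in the orbifold.

Every theory in (i) is thus connected to the ordinary orbifold limit of the Enriques Calabi-Yau. By (a), so is every theory in (ii).

The first step in (\ref{three}) changes the Euler number from 96 to 0, and it is instructive to see where the 48 net generations went. The Wilson line lies in $G_2$, so it breaks $E_6$ but preserves $F_4$, under which ${\bf 27}$ and $\overline{\bf 27}$ both become ${\bf 26}+{\bf 1}$. The massless $g_1$-twisted states have $p\in E_8+\alpha/2$, so $p\cdot\kappa$ is half-integral. A small Wilson line along $\kappa$ gives all of them a right-moving momentum, and hence a mass. This removes the sixteen ${\bf 27}$s of the element which ends up acting freely. Each of the other two twisted sectors has sixteen ${\bf 27}$s at the start, and eight ${\bf 27}$s and eight $\overline{\bf 27}$s at the end. These are the same representation of $F_4$.

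\section{Trading Instantons for Torsion}

We first describe the destination. The classes $\omega_j$ are odd under $\sigma$, so they are orthogonal to any \Ka\ class pulled back from $Z$. Being of type $(1,1)$, their harmonic representatives are anti-self-dual, and we give $N_j$ the connection with this curvature.

The double cover $X$ of $Y$ is then a holomorphic principal $T^2$ bundle over $S$, with connection forms $\vartheta_j$ and holomorphic volume form $\Omega_S\wedge(\vartheta_1+i\vartheta_2)$ \cite{FuYau}. The deck transformation reverses both factors, so this form descends to $Y$. Since the $\omega_j$ are independent, the Leray spectral sequence shows that all of $H^2(X,\IR)$ is pulled back from $S$. Every class in $H^2(Y,\IR)$ therefore has zero cube, and $Y$ is not even homotopy equivalent to a compact \Ka\ manifold.

For an example, write $H^2(S,\IZ)=U\oplus(U\oplus E_8(-1))^{\oplus2}$, where $\sigma$ negates the first summand and exchanges the other two \cite{BHPV}. Take $\omega_j=(0,v_j,-v_j)$, with the $E_8$ vectors
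$$
v_1=(2,1,1,0^5),\qquad v_2=(0^3,2,1,1,0^2).
$$
The $\omega_j$ are orthogonal, have square $-12$, and span a primitive sublattice. A generic period orthogonal to both is orthogonal to no odd class outside their span, and so to none of square $-2$. It is therefore the period of an Enriques surface \cite{BHPV}. If $B_j$ is a smooth complex line bundle with Chern class $(0,v_j,0)$, then $B_j\otimes\sigma^*\bar B_j$ has an antilinear involution covering $\sigma$, and descends to the required $N_j$. By primitivity $X$ is simply connected, so $\pi_1(Y)=\IZ_2$.

Now fix any $Y$. Enriques surfaces form a single deformation family, so the previous section brings us to the standard embedding on $(S\times T^2)/\IZ_2$ for this particular $S$. Viewed in $SU(7)\subset E_8$, the gauge bundle is pulled back from the bundle
\be
V_{\rm in}=T_Z\oplus K\oplus\cO^{\oplus4}
\ee
on $Z$, where $K$ is the canonical bundle, which has order two. We want to deform it to
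\be
V_{\rm out}=V_1\oplus V_2\oplus\cO\oplus K^{\oplus2},\qquad V_j=N_j\otimes\IC .
\ee
On $S$, $V_j$ splits into line bundles of classes $\pm\omega_j$, which $\sigma$ exchanges. So the $V_j$ are stable and non-isomorphic, with $\det V_j=K$, $V_j\otimes K\cong V_j$ and $c_2(V_j)=-\omega_j^2/2$. (Stability of bundles will always mean slope stability.) By (\ref{tadpole}), both $V_{\rm in}$ and $V_{\rm out}$ are polystable, with trivial determinant and $c_2=12$.

Yoshioka has proved that on an Enriques surface with a general polarization, the moduli stack of Gieseker semistable sheaves with fixed determinant and primitive Mukai vector $v$ is irreducible whenever $v^2\geq4$ \cite{Yoshioka}. Our Mukai vector is $v=(7,0,-\frac{17}{2})$, which is primitive, with $v^2=119$. We take the \Ka\ class along a general polarization. The stable bundles are an open subset of an irreducible space, so they are connected, and by Donaldson's theorem \cite{DK} so are the corresponding instantons. It remains to show that $V_{\rm in}$ and $V_{\rm out}$ can be deformed to stable bundles.

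The deformations of a polystable bundle $V$ are the zeros of a holomorphic map from a neighborhood of $0\in\Ext^1(V,V)$ to $\Ext^2(V,V)$. A small zero $x$ gives a stable bundle precisely when $x$ is stable, in the sense of geometric invariant theory, under $\Aut V/\IC^*$. As $x\to0$, the associated instanton tends to that of $V$ up to gauge transformations \cite{BS,DK}.

By the Hilbert-Mumford criterion, if $x$ is not stable then its component in $\Ext^1(F,F')$ vanishes for some non-trivial splitting $V=F\oplus F'$. This condition depends only on the subbundle $F$, which moves in a product of Grassmannians of dimension $\hom(F,F')$; lower case denotes dimension. So if
\be\label{criterion}
\ext^1(F,F')-\hom(F,F')>\ext^2(V,V)
\ee
for every splitting, the non-stable locus has larger codimension than the zero set. There is then an arc of stable bundles ending at $V$.

In our cases all summands have numerically trivial $c_1$. Let $F,F'$ have ranks $r,r'$ with $r+r'\leq7$, and second Chern classes $c,c'\geq0$ with $c+c'=12$. By Riemann-Roch and Serre duality, (\ref{criterion}) reads
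$$
r'c+rc'-rr'+\hom(F',F\otimes K)>\hom(V,V\otimes K).
$$
The first three terms sum to at least
$$
\min(r,r')\,\big(12-\max(r,r')\big),
$$
which is at least 6, and at least 14 if neither rank is one. We apply this three times.

For $V=T_Z\oplus K$ the right side vanishes: an isomorphism $T_Z\cong T_Z\otimes K$ would give the stable bundle $T_S$ a second, $\sigma$-odd, endomorphism. So $T_Z\oplus K$ deforms to a stable bundle $W$ of rank three.

For $V=W\oplus\cO^{\oplus4}$ the right side vanishes again, since $W$ and $W\otimes K$ have different determinants. This joins $V_{\rm in}$ to the stable bundles of rank seven.

For $V=V_{\rm out}$ the right side is $1+1+2+2=6$, so we need only check splittings in which one piece is a line bundle. That piece is $\cO$ or $K$, and the other piece then contains $K$ or $\cO$ respectively. Hence $\hom(F',F\otimes K)\geq1$, and the left side is at least 7.

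We now have a path of smooth instantons from $V_{\rm in}$ to $V_{\rm out}$. It pulls back to a $\sigma$-equivariant path on $S$ with instanton number 24. The path is compact and anti-self-duality is scale invariant, so we can make $S$ large enough that curvatures are uniformly small. By (b) this is a path of superconformal theories, and so is its product with $T^2$ divided by $\IZ_2$.

The last step is a duality of the kind found in \cite{EM,IMMP}. We give it explicitly, because it has to respect the $\IZ_2$. At $V_{\rm out}$ the theory is a Narain model with lattice $U_1\oplus U_2\oplus E_8$, fibred over $Z$ with structure group $U(1)^2\rtimes\IZ_2$. The two $U(1)$s have curvatures $\omega_j$, and are generated by orthogonal roots $\alpha_1,\alpha_2$ of $SU(7)$. The $\IZ_2$ reflects the $T^2$, and acts in $SU(7)$ by
$$
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus{\rm diag}(1,-1,-1).
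$$

Since $\tau$ has four negative eigenvalues, it is conjugate to $e^{i\pi\lambda}$ for an $E_8$ vector with $\lambda^2=4$. Its centralizer in $\mathfrak e_8$ is therefore $\mathfrak{so}(16)$. The corresponding symmetric space has rank eight, so the two commuting generators $\alpha_j$, which are odd under $\tau$, extend to a Cartan subalgebra on which $\tau=-1$. With this choice the $\IZ_2$ acts as $-1$ on the entire Narain lattice. It then preserves every Narain modulus and commutes with every lattice isometry. This is the reason for the summand $K^{\oplus2}$ in $V_{\rm out}$.

There is an isometry $\varphi$ with
\be
\varphi(\alpha_j)=e_j+f_j,\qquad j=1,2.
\ee
To build it, note that two vectors of norm 2 and inner product 1 are exchanged by the reflection in their difference. Choose a root $\beta$ of $E_7=\alpha_2^\perp$ with $\beta\cdot\alpha_1=1$. Two such reflections take $\alpha_1\mapsto\beta+e_1\mapsto e_1+f_1$, fixing $\alpha_2$ and $U_2$. Two more, inside $U_2\oplus E_8$, do the same for $\alpha_2$.

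Only the currents along $\alpha_1,\alpha_2$ couple to the base. The right-moving plane $\Pi$ can therefore be moved, by exactly marginal current-current deformations, through the connected space of negative planes orthogonal to the $\alpha_j$. Move it to $\varphi^{-1}\langle e_1-f_1,\,e_2-f_2\rangle$, and apply $\varphi$.

The fibre is now a product of two self-dual circles and an $E_8$ current algebra. The $j$th $U(1)$ is generated by the left-moving current of the $j$th circle. It rotates that circle and its dual with unit charge, and acts trivially on $E_8$. The $\IZ_2$ is still a lift of $-1$. By the argument following (\ref{reflect}), all such lifts are conjugate under characters, which commute with $U(1)^2$. We may thus take it to be the ordinary reflection of the two circles, times an involution of $E_8$.

The $j$th circle is now fibred exactly as the unit circle of $N_j$. By (c), this is the torsional sigma model on $Y$, with $H$ proportional to $\sum_j\vartheta_j\wedge\omega_j$ up to a 3-form on the base. The gauge bundle is flat, with $\IZ_2$ holonomy breaking $\mathfrak e_8$ to $\mathfrak{so}(16)$. The integrated Bianchi identity for self-dual circles with no instantons is precisely (\ref{tadpole}). This adds (iii) to our moduli space and completes the derivation.

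\section{How Much of the Fantasy?}

We have joined Calabi-Yaus of holonomy $SU(3)$ to each other and to smooth \nK\ 3-folds. The route is to blow down to an orbifold, move through Wilson lines to a different orbifold, blow up, deform the gauge bundle, and move through Wilson lines once more. The path turns corners at points of enhanced gauge symmetry, where branches of the moduli space meet, but the worldsheet theory is regular there. Every identification we made is a symmetry or a T-duality of a Narain model and preserves the right-moving supercurrent. The difficulty with worldsheet supergravity raised in \cite{Adams} therefore does not arise.

Each $Y$ is connected to Calabi-Yaus with many different Hodge numbers, so there are \nK\ manifolds of the kind sought in \cite{Adams}. For the Calabi-Yaus considered here the \nK\ excursion turns out to be optional, since the free field moves already connect them. What cannot be avoided is leaving the $(2,2)$ locus, on which the Euler number is a Witten index. The same moves connect the $(51,3)$ orbifold to its mirror, the $(3,51)$ orbifold with discrete torsion \cite{VW}.

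Much of Reid's picture remains beyond this method. We need a toroidal point in the moduli space, so we can say nothing about the quintic. Our \nK\ manifolds are covered by Fu-Yau manifolds, and are quite different from the connected sums of $S^3\times S^3$ in \cite{Reid}. Our statements also concern conformal field theory alone, and quantum effects in spacetime may lift parts of the path.

The general Borcea-Voisin 3-fold is a natural next case. Its orbifold limit still has a free $T^2$ in the parent theory, but the involution of the $K3$ has fixed curves. To reach the Enriques involution we used shifts along circles inside a Kummer surface. Extending the result would require a substitute for those moves on a $K3$ with no free bosons.

\end{document}
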